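\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{C}_T}
\newcommand{\dd}{\,\mathrm{d}}

\title[Stable blowup under random perturbations]{An elementary proof of stable blowup for the energy critical wave equation under random perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bringmann's theorem that the ODE-blowup of the focusing quintic wave equation on $\R^3$ is stable under random radial perturbations below the energy space. Spectral theory and Strichartz estimates in similarity coordinates are replaced by one observation: the linearized Duhamel operator contracts the spatial oscillation of $\partial_r(rv)$. The proof also covers the endpoint regularity $s=7/10$ and gives a pointwise rate.
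\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns radial, real-valued solutions of the focusing energy critical wave equation
\begin{equation}\label{nlw}
-\partial_t^2u+\Delta u=-u^5,\qquad (t,x)\in\R\times\R^3.
\end{equation}
Among its solutions that do not depend on $x$ is the \emph{ODE-blowup}
\begin{equation*}
u^{(T)}(t,x):=\kappa\,(T-t)^{-\frac12},\qquad \kappa:=(3/4)^{\frac14},\quad T>0,
\end{equation*}
whose stability is studied in the backward light cone
\begin{equation*}
\CT:=\{(t,x)\in[0,T)\times\R^3\colon |x|\le T-t\}.
\end{equation*}

Donninger and Sch\"orkhuber \cite{DS12,DS14} developed a semigroup approach to this problem, which Ostermann \cite{Ostermann} extended to all dimensions and powers. Kadar and Li \cite{KL} recently proved the stability of the whole blowup surface at high regularity. Stability under radial perturbations in the energy space is due to Donninger \cite{Donninger17}, and it rests on Strichartz estimates for the linearized flow in similarity coordinates. See \cite{DR,Wallauch} for higher dimensions.

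Below the energy space one can turn to random initial data, in the tradition of Bourgain \cite{Bourgain96} and Burq and Tzvetkov \cite{BT08}. Kenig and Mendelson \cite{KM19} treated random perturbations of the soliton of \eqref{nlw}, and Bringmann \cite{Bringmann20} proved the stability of the ODE-blowup under the following randomization.

\begin{definition}[Radial randomization \cite{Bringmann18}]
Fix independent standard real Gaussians $X_0,X_1,\dots$. For $h\in H^s_{\mathrm{rad}}(\R^3)$, define $h^\omega$ by
\begin{equation*}
\widehat{h^\omega}(\xi):=\sum_{n=0}^\infty X_n(\omega)\,1_{[n,n+1)}(|\xi|)\,\widehat h(\xi).
\end{equation*}
\end{definition}

Given $(f_1,f_2)\in\mathcal H^s:=H^s_{\mathrm{rad}}(\R^3)\times H^{s-1}_{\mathrm{rad}}(\R^3)$, we study
\begin{equation}\label{rnlw}
\begin{cases}
-\partial_t^2u+\Delta u=-u^5,\\
u(0)=u^{(1)}(0)+f_1^\omega,\quad \partial_tu(0)=\partial_tu^{(1)}(0)+f_2^\omega .
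\end{cases}
\end{equation}
Solutions are understood in the usual Duhamel sense, which is recalled in Section \ref{sec:trick}. We denote the free evolution of the random data by
\begin{equation*}
f^\omega(t):=\cos(t|\nabla|)f_1^\omega+\frac{\sin(t|\nabla|)}{|\nabla|}f_2^\omega.
\end{equation*}

\begin{theorem}\label{thm:main}
There are absolute constants $c,\delta_0>0$ and $\gamma\in(\frac13,\frac12)$ with the following property. Let $s\ge 7/10$, $(f_1,f_2)\in\mathcal H^s$, and $0<\delta\le\delta_0$. Outside an event of probability at most
\begin{equation}\label{eq:probability}
c^{-1}\exp\big(-c\,\delta^2\,\|(f_1,f_2)\|_{\mathcal H^s}^{-2}\big),
\end{equation}
there are a time $T\in[1-\delta,1+\delta]$ and a solution $u\colon\CT\to\R$ of \eqref{rnlw} such that
\begin{equation}\label{eq:main}
\big\|(T-t)^{-\frac34}(u-u^{(T)})\big\|_{L^2_tL^4_x(\CT)}+\big\|u-u^{(T)}\big\|_{L^5_tL^{10}_x(\CT)}\lesssim\delta .
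\end{equation}
Moreover, almost everywhere in $\CT$,
\begin{equation}\label{eq:pointwise}
|u-u^{(T)}-f^\omega|\lesssim\delta\,(T-t)^{-\gamma}.
\end{equation}
\end{theorem}

\begin{remark}
For $s>7/10$ and without \eqref{eq:pointwise}, this is the main theorem of \cite{Bringmann20}. The endpoint and the pointwise bound are by-products of our argument. It does not matter below whether $f_1$ and $f_2$ are randomized with the same Gaussians or with independent ones.
\end{remark}

The proof in \cite{Bringmann20} takes Donninger's Strichartz estimates as an input, and these carry most of its difficulty. Our purpose is to show that they can be avoided. The random wave satisfies $|f^\omega|\lesssim|x|^{-1/3}$, which is subcritical for the scaling, so one can work in weighted supremum norms. In these norms the linearized problem is elementary. Its potential $\frac{15}4(T-t)^{-2}$ does not depend on $x$, and so the linearized Duhamel operator preserves the spatially constant functions. On such functions the problem is an Euler ODE. Modulo such functions the operator is a contraction, because
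\begin{equation*}
5\Big(1-\sqrt{2/3}\,\Big)<1 .
\end{equation*}

Section \ref{sec:prelim} lists the four classical facts that we use. In Section \ref{sec:reformulation}, we reduce \eqref{rnlw} to a scalar integral equation, solve its linearization, and compare our argument with earlier ones. The random wave is estimated in Section \ref{sec:probabilistic}, and the nonlinear problem is solved in Section \ref{sec:nonlinear}.

\section{Notation and Preliminaries}\label{sec:prelim}

All implicit constants in $\lesssim$ are absolute. We set $\langle\nu\rangle:=(1+\nu^2)^{1/2}$ and regard radial functions as even functions of $r=|x|$.

\subsection{Fourier analysis}
For a radial function $h$ on $\R^3$ and $\lambda,r>0$, the Fourier inversion formula and d'Alembert's formula read
\begin{align}
r\,h(r)&=\sqrt{\frac2\pi}\int_0^\infty\sin(r\nu)\,\widehat h(\nu)\,\nu\dd\nu,\label{eq:fourier}\\
\frac{\sin(\lambda|\nabla|)}{|\nabla|}h(r)&=\frac1{2r}\int_{\lambda-r}^{\lambda+r}y\,h(y)\dd y.\label{eq:dalembert}
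\end{align}
We also need one instance of the fractional Morrey inequality \cite[Lemma 1.1]{GRR}. If $F$ is continuous on a compact interval $I$, then
\begin{equation}\label{eq:morrey}
\sup_{y\neq y'}\frac{|F(y)-F(y')|}{|y-y'|^{17/25}}\lesssim\bigg\|\frac{F(y)-F(y')}{|y-y'|^{7/10}}\bigg\|_{L^{100}(I\times I)}.
\end{equation}
Here $\frac{17}{25}=\frac7{10}-\frac2{100}$. All that matters about this exponent is that it exceeds $\frac23$.

\subsection{Probability theory}
For real coefficients $a_n$, the sum $\sum_n a_nX_n$ is a centered Gaussian of variance $\sum_na_n^2$. Therefore
\begin{equation}\label{eq:gaussian}
\Big\|\sum_na_nX_n\Big\|_{L^q_\omega}\lesssim\sqrt q\,\Big(\sum_na_n^2\Big)^{\frac12}\qquad\text{for all }q\ge1.
\end{equation}

\section{Bourgain-Da Prato-Debussche trick, rescaling, and the linearized problem}\label{sec:reformulation}

\subsection{Bourgain-Da Prato-Debussche trick}\label{sec:trick}
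As in \cite{Bourgain96,DD02,Bringmann20}, we separate $f^\omega$ from a smoother remainder. The free evolution of the data of $u^{(1)}$ is $\kappa(1+t/2)$. We therefore call $u$ a \emph{solution} of \eqref{rnlw} in $\CT$ if $u\in L^5_tL^{10}_x(\CT\cap\{t\le T'\})$ for every $T'<T$ and
\begin{equation}\label{eq:duhamel}
u(t)=\kappa\Big(1+\frac t2\Big)+f^\omega(t)+\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}\big(1_{\CT}u^5\big)(t')\dd t'
\end{equation}
almost everywhere in $\CT$. The last term lies in $C_tH^1_x\cap C^1_tL^2_x$ on $[0,T)$ by the energy inequality. Thus $u-f^\omega$ is an energy class solution of the forced equation, as it is in \cite{Bringmann20}.

\subsection{Rescaling and a scalar integral equation}
Let $T\in[\frac12,\frac32]$. The linear change of variables $\tau:=1-t/T$, $\rho:=r/T$ sends the tip of the cone to the origin. From now on we work with Borel functions that are even in $\rho$ on the triangle
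\begin{equation*}
\Gamma:=\{(\tau,\rho)\colon 0<\tau\le1,\ |\rho|\le\tau\}.
\end{equation*}
Let $\psi$, $\psi_*$, and $f^T$ denote $T^{1/2}u$, $T^{1/2}u^{(T)}$, and $T^{1/2}f^\omega$ in the new variables. In particular, $\psi_*=\kappa\tau^{-1/2}$. Define
\begin{equation*}
A\phi(\tau,\rho):=\frac1\rho\int_0^\rho\phi(\tau,y)\dd y,\qquad
DH(\tau,\rho):=\frac12\sum_\pm\int_\tau^1(\sigma-\tau\pm\rho)\,H(\sigma,\sigma-\tau\pm\rho)\dd\sigma .
\end{equation*}
By \eqref{eq:dalembert} and Fubini's theorem, the Duhamel integral of a forcing term $H$ equals
\begin{equation*}
\frac1{2\rho}\int_\tau^1\int_{-\rho}^{\rho}(\sigma-\tau+y)\,H(\sigma,\sigma-\tau+y)\dd y\dd\sigma=ADH(\tau,\rho).
\end{equation*}
Every $H$ below satisfies $|H|\lesssim\tau^{-5/2}|\rho|^{-5/3}$, so these integrals converge absolutely. Equation \eqref{eq:duhamel} and the ODE $\psi_*''=\psi_*^5$ become
\begin{align}
\psi&=\kappa T^{\frac12}+\frac\kappa2T^{\frac32}(1-\tau)+f^T+AD(\psi^5),\label{eq:psi}\\
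\psi_*&=\kappa+\frac\kappa2(1-\tau)+AD(\psi_*^5).\label{eq:psistar}
\end{align}
Expanding the difference of the two affine terms around $T=1$, we get
\begin{equation*}
\kappa(T^{\frac12}-1)+\frac\kappa2(T^{\frac32}-1)(1-\tau)=\frac\kappa2(T-1)\,\ell(\tau)+R_T(\tau),
\end{equation*}
where $\ell(\tau):=1+\frac32(1-\tau)$ and $|R_T|\lesssim(T-1)^2$.

We make the ansatz $\psi=\psi_*+f^T+A\phi$. In other words, if $v$ is the remainder, then our unknown is $\phi=\partial_\rho(\rho v)$. Set
\begin{equation*}
K\phi:=D\big(5\psi_*^4A\phi\big),\qquad N(\phi,f):=(\psi_*+f+A\phi)^5-\psi_*^5-5\psi_*^4A\phi .
\end{equation*}
It then suffices to find $T$ and $\phi$ such that
\begin{equation}\label{eq:phi}
\phi=K\phi+R_T+DN(\phi,f^T)+\frac\kappa2(T-1)\,\ell .
\end{equation}
Indeed, $A$ fixes functions of $\tau$ alone, so applying $A$ to \eqref{eq:phi} and adding \eqref{eq:psistar} gives \eqref{eq:psi}.

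\subsection{The linearized problem}
Since $5\psi_*^4=\frac{15}4\tau^{-2}$ and $\phi$ is even, we have
\begin{equation}\label{eq:K}
K\phi(\tau,\rho)=\frac{15}8\int_\tau^1\frac1{\sigma^2}\int_{\rho-(\sigma-\tau)}^{\rho+(\sigma-\tau)}\phi(\sigma,y)\dd y\dd\sigma .
\end{equation}
For $\gamma>0$, let $X$ be the Banach space of even Borel functions on $\Gamma$ with finite norm
\begin{equation*}
\|\phi\|_X:=\sup_\Gamma\tau^\gamma|\phi|,\qquad\text{and set}\qquad
[\phi]:=\sup_{0<\tau\le1}\ \sup_{|\rho|,|\rho'|\le\tau}\tau^\gamma\,|\phi(\tau,\rho)-\phi(\tau,\rho')| .
\end{equation*}
The operator $K$ is bounded on $X$, because $\int_\tau^\infty(\sigma-\tau)\sigma^{-2-\gamma}\dd\sigma=\tau^{-\gamma}/(\gamma+\gamma^2)$. The next lemma is the heart of the paper.

\begin{lemma}[Contraction of the oscillation]\label{lem:osc}
For some $\gamma\in(\frac13,\frac12)$ and $\theta<1$, we have $[K\phi]\le\theta\,[\phi]$ for all $\phi\in X$.
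\end{lemma}

\begin{proof}
Since $K\phi$ is even, it suffices to compare its values at $\rho,\rho'\in[0,\tau]$. Let $J,J'\subseteq[-\sigma,\sigma]$ be the intervals of integration in \eqref{eq:K} for these two points. Both have length $2(\sigma-\tau)$, and their centers are at most $\tau$ apart. Hence $J\setminus J'$ and $J'\setminus J$ have the same length, which is at most $\min(\tau,2(\sigma-\tau))$. This gives
\begin{equation*}
\Big|\int_J\phi(\sigma,y)\dd y-\int_{J'}\phi(\sigma,y)\dd y\Big|\le\min\big(\tau,2(\sigma-\tau)\big)\,\sigma^{-\gamma}\,[\phi].
\end{equation*}
We insert this into \eqref{eq:K} and rescale $\sigma$ by $\tau$. The result is $[K\phi]\le\theta(\gamma)[\phi]$, where
\begin{equation*}
\theta(\gamma):=\frac{15}4\int_1^\infty\frac{\min(\frac12,\sigma-1)}{\sigma^{2+\gamma}}\dd\sigma
=\frac{15}{4(1+\gamma)}\int_1^{3/2}\frac{\mathrm d\sigma}{\sigma^{1+\gamma}}
=\frac{15}4\cdot\frac{1-(2/3)^\gamma}{\gamma(1+\gamma)} .
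\end{equation*}
Now $\theta(\frac12)=5(1-\sqrt{2/3})<1$, since $\frac23>\frac{16}{25}$. By continuity, $\theta(\gamma)<1$ for $\gamma$ slightly below $\frac12$.
\end{proof}

We fix this $\gamma$ for the rest of the paper. The linearized equation can now be solved in $X$, provided that we may change the data by a multiple of $\ell$.

\begin{proposition}[The linearized equation]\label{prop:linear}
There are bounded linear maps $S\colon X\to X$ and $\Lambda\colon X\to\R$ such that, for every $g\in X$, the function $\phi=Sg$ satisfies
\begin{equation*}
\phi=K\phi+g+\Lambda(g)\,\ell .
\end{equation*}
\end{proposition}

\begin{proof}
We first solve the equation up to a function of $\tau$. On the closed subspace $X_0\subseteq X$ of functions that vanish at $\rho=0$, we have $\|\phi\|_X\le[\phi]\le2\|\phi\|_X$. The projection $\Pi\phi:=\phi-\phi(\tau,0)$ onto $X_0$ preserves $[\,\cdot\,]$. By Lemma \ref{lem:osc}, the series $\phi_0:=\sum_{n\ge0}(\Pi K)^n\Pi g$ converges and $\|\phi_0\|_X\lesssim\|g\|_X$. Since $\phi_0=\Pi(K\phi_0+g)$, we obtain
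\begin{equation}\label{eq:step1}
\phi_0+b=K\phi_0+g,\qquad\text{where }\ b(\tau):=(K\phi_0+g)(\tau,0)\ \text{ and }\ \|b\|_X\lesssim\|g\|_X.
\end{equation}

What remains is an ODE. The equation $z''=\frac{15}4\tau^{-2}z$ has the solutions $\tau^{-3/2}$ and $\tau^{5/2}$, which leads us to define
\begin{equation*}
z(\tau):=-\frac{15}{16}\Big(\tau^{-\frac32}\int_0^\tau\sigma^{\frac12}\,b(\sigma)\dd\sigma+\tau^{\frac52}\int_\tau^1\sigma^{-\frac72}\,b(\sigma)\dd\sigma\Big).
\end{equation*}
Then $\|z\|_X\lesssim\|b\|_X$. Differentiation shows that $z'$ is locally Lipschitz on $(0,1]$, that $z'(1)=-\frac32z(1)$, and that $z''=\frac{15}4\tau^{-2}(b+z)$ almost everywhere. By Taylor's formula at $\tau=1$ and \eqref{eq:K},
\begin{equation}\label{eq:step2}
z(\tau)=z(1)\,\ell(\tau)+\int_\tau^1(\sigma-\tau)\,z''(\sigma)\dd\sigma=z(1)\,\ell(\tau)+K(b+z)(\tau).
\end{equation}
Adding \eqref{eq:step1} and \eqref{eq:step2} proves the claim, with $Sg:=\phi_0+b+z$ and $\Lambda(g):=z(1)$.
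\end{proof}

\subsection{Comparison with earlier arguments}
Lemma \ref{lem:osc} and Proposition \ref{prop:linear} make up our entire linear theory. They replace the generation of the semigroup, the hypergeometric spectral analysis, and the Riesz projection from \cite{DS12}, as well as the Green function construction and the oscillatory integral estimates from \cite{Donninger17}. The proof in \cite{Bringmann20} depends on all of these. Section \ref{sec:probabilistic} likewise replaces the probabilistic Strichartz estimates of \cite{Bringmann18,Bringmann20}. Our method is tied to radial functions in three dimensions, and we make no claim to reprove the energy space result of \cite{Donninger17}.

Several ingredients are borrowed. Removing $f^\omega$ before linearizing is the order of steps in \cite{Bringmann20}. The unknown $\partial_r(rv)$ is one component of the first-order system in \cite{DS12}. The Lyapunov-Perron scheme of Section \ref{sec:nonlinear}, in which the data are first corrected and the correction is then removed by the choice of $T$, comes from \cite{DS12,Donninger17}. Weighted supremum norms for semilinear waves in three dimensions go back to John \cite{John}. Finally, bounding an oscillation through the overlap of two kernels is the idea behind Dobrushin's ergodic coefficient for Markov chains \cite{Dobrushin}. We are not aware of an earlier use of this idea in the stability of blowup for wave equations.

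\section{Probabilistic estimates for the free wave}\label{sec:probabilistic}

Let $B:=\{x\in\R^3\colon|x|\le2\}$, $Q:=[0,2]\times B$, and $M:=\|(f_1,f_2)\|_{\mathcal H^{7/10}}$.

\begin{proposition}\label{prop:random}
Almost surely, $|x|^{1/3}f^\omega$ extends to a continuous function on $Q$. Furthermore, there is an absolute constant $C$ such that
\begin{equation*}
Z:=\sup_Q|x|^{\frac13}|f^\omega|+\|f^\omega\|_{L^5_tL^{10}_x(Q)}
\end{equation*}
satisfies $\mathbb P(Z>\eta)\le C\exp(-C^{-1}\eta^2M^{-2})$ for all $\eta>0$.
\end{proposition}

\begin{proof}
Put $G(\nu):=\nu|\widehat{f_1}(\nu)|+|\widehat{f_2}(\nu)|$ and $m(\nu):=\nu\langle\nu\rangle^{-3/10}$, so that $\|mG\|_{L^2(0,\infty)}\lesssim M$. By \eqref{eq:fourier} and the product-to-sum formulas,
\begin{equation}\label{eq:F}
f^\omega(t,r)=\frac{F(t+r)-F(t-r)}r,
\end{equation}
where
\begin{equation*}
F(y):=\frac1{\sqrt{2\pi}}\int_0^\infty\Big(\sin(y\nu)\,\nu\widehat{f_1^\omega}(\nu)+(1-\cos(y\nu))\,\widehat{f_2^\omega}(\nu)\Big)\dd\nu .
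\end{equation*}
The squared $\mathcal H^{7/10}$-norm of the random data has mean $M^2<\infty$, and $\min(1,\nu)/m(\nu)\in L^2(0,\infty)$. So, almost surely, this integral converges absolutely and $F$ is continuous.

Let $q\ge100$. The increment $F(y)-F(y')$ has the form $\sum_na_nX_n$ with
\begin{equation*}
|a_n|\lesssim\int_n^{n+1}\min(1,|y-y'|\nu)\,G(\nu)\dd\nu .
\end{equation*}
By \eqref{eq:gaussian} and the Cauchy-Schwarz inequality on each unit interval,
\begin{equation}\label{eq:increment}
\|F(y)-F(y')\|_{L^q_\omega}\lesssim\sqrt q\,\big\|\min(1,|y-y'|\nu)\,G(\nu)\big\|_{L^2_\nu}.
\end{equation}
We combine this with two elementary bounds, which are checked separately for $\nu\le1$ and $\nu\ge1$:
\begin{equation}\label{eq:elementary}
\min(1,d\nu)\lesssim d^{\frac7{10}}m(\nu)\quad\text{for }0\le d\le6,\qquad\quad
\big\|\min(|x|^{-1},\nu)\big\|_{L^{10}_x(B)}\lesssim m(\nu).
\end{equation}

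Let $W$ be the right-hand side of \eqref{eq:morrey} for $I=[-2,4]$. Minkowski's inequality, \eqref{eq:increment}, and the first bound in \eqref{eq:elementary} give $\|W\|_{L^q_\omega}\lesssim\sqrt q\,M$. By \eqref{eq:morrey} and \eqref{eq:F},
\begin{equation*}
r^{\frac13}|f^\omega(t,r)|\lesssim W\,r^{\frac13+\frac{17}{25}-1}=W\,r^{\frac1{75}}\qquad\text{on }Q.
\end{equation*}
This controls the supremum in $Z$, and it shows that $r^{1/3}f^\omega$ extends continuously by zero to $r=0$. Next, Minkowski's inequality (twice), \eqref{eq:F}, \eqref{eq:increment}, and the second bound in \eqref{eq:elementary} give
\begin{equation*}
\|f^\omega\|_{L^q_\omega L^5_tL^{10}_x}\le\|f^\omega\|_{L^5_tL^{10}_xL^q_\omega}
\lesssim\sqrt q\,\big\|\min(|x|^{-1},\nu)\,G(\nu)\big\|_{L^2_\nu L^{10}_x}\lesssim\sqrt q\,M.
\end{equation*}
Altogether, $\|Z\|_{L^q_\omega}\le C_0\sqrt q\,M$ for all $q\ge100$. Now take $q:=(\eta/(eC_0M))^2$. If $q\ge100$, Markov's inequality gives $\mathbb P(Z>\eta)\le e^{-q}$. Hence $\mathbb P(Z>\eta)\le e^{100-q}$ in every case.
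\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\subsection{The nonlinear estimate}
Let $Y$ be the space of even Borel functions on $\Gamma\setminus\{\rho=0\}$ with finite norm $\|f\|_Y:=\sup|\rho|^{1/3}|f|$.

\begin{lemma}\label{lem:nonlinear}
If $\phi,\tilde\phi\in X$ and $f,\tilde f\in Y$ all have norm at most $\delta\le1$, then
\begin{equation*}
\|DN(\phi,f)-DN(\tilde\phi,\tilde f)\|_X\lesssim\delta\,\|\phi-\tilde\phi\|_X+\|f-\tilde f\|_Y=:\Theta .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu:=(\tau/|\rho|)^{1/3}\ge1$. Since $\gamma>\frac13$, we have
\begin{equation}\label{eq:mu}
|f|\le\|f\|_Y\,\tau^{-\gamma}\mu\qquad\text{and}\qquad|A\phi|\le\|\phi\|_X\,\tau^{-\gamma}\mu .
\end{equation}
Since $\gamma<\frac12$, it follows that $|f|+|A\phi|\le2\delta\tau^{-1/2}\mu$. On this range, the polynomial $(f,v)\mapsto(\psi_*+f+v)^5-\psi_*^5-5\psi_*^4v$ has partial derivatives $O(\tau^{-2}\mu^4)$ in $f$ and $O(\delta\tau^{-2}\mu^4)$ in $v$. The mean value theorem and \eqref{eq:mu}, applied to the differences, yield
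\begin{equation*}
|\rho|\,|N(\phi,f)-N(\tilde\phi,\tilde f)|\lesssim\Theta\,|\rho|\,\tau^{-2-\gamma}\mu^5=\Theta\,\tau^{-\frac13-\gamma}|\rho|^{-\frac23}.
\end{equation*}
We insert this into the definition of $D$ and rescale $\sigma$ by $\tau$. Since $1\mp\rho/\tau\in[0,2]$, we find that
\begin{equation*}
\tau^\gamma\,|DN(\phi,f)-DN(\tilde\phi,\tilde f)|\lesssim\Theta\sup_{0\le a\le2}\int_1^\infty\sigma^{-\frac13-\gamma}|\sigma-a|^{-\frac23}\dd\sigma\lesssim\Theta.\qedhere
\end{equation*}
\end{proof}

\subsection{The fixed point and the blowup time}

\begin{lemma}\label{lem:fixedpoint}
There are absolute constants $\varepsilon,\delta_0\in(0,\frac12)$ such that the following holds for $0<\delta\le\delta_0$. Suppose that $T\mapsto f^T$ is continuous from $[1-\delta,1+\delta]$ to $Y$ and that $\|f^T\|_Y\le\varepsilon\delta$ for all such $T$. Then \eqref{eq:phi} holds for some $T\in[1-\delta,1+\delta]$ and some $\phi$ with $\|\phi\|_X\le\delta$.
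\end{lemma}

\begin{proof}
Let $g_T(\phi):=R_T+DN(\phi,f^T)$. Since $N(0,0)=0$, Lemma \ref{lem:nonlinear} shows that, on the ball $\|\phi\|_X\le\delta$,
\begin{gather}
\|g_T(\phi)\|_X\lesssim(\delta+\varepsilon)\,\delta,\label{eq:size}\\
\|g_T(\phi)-g_{T'}(\tilde\phi)\|_X\lesssim\delta\,\|\phi-\tilde\phi\|_X+|T-T'|+\|f^T-f^{T'}\|_Y.\label{eq:difference}
\end{gather}
If $\varepsilon$ and $\delta_0$ are small, then $\phi\mapsto Sg_T(\phi)$ maps this ball to itself and has Lipschitz constant at most $\frac12$. Let $\phi_T$ be its fixed point. By \eqref{eq:difference}, both $\phi_T$ and $\lambda(T):=\Lambda(g_T(\phi_T))$ are continuous in $T$. By Proposition \ref{prop:linear},
\begin{equation*}
\phi_T=K\phi_T+R_T+DN(\phi_T,f^T)+\lambda(T)\,\ell .
\end{equation*}
After decreasing $\varepsilon$ and $\delta_0$ if necessary, \eqref{eq:size} gives $|\lambda(T)|<\kappa\delta/2$. Hence $\frac\kappa2(T-1)-\lambda(T)$ is negative at $T=1-\delta$ and positive at $T=1+\delta$. At a zero of this function, $\phi_T$ solves \eqref{eq:phi}.
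\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:random} with $\eta=\varepsilon\delta/2$ and use $M\le\|(f_1,f_2)\|_{\mathcal H^s}$. Outside an event of probability at most \eqref{eq:probability}, we have $Z\le\varepsilon\delta/2$, and $h:=r^{1/3}f^\omega$ is uniformly continuous on $Q$. Since
\begin{equation*}
|\rho|^{\frac13}f^T(\tau,\rho)=T^{\frac16}\,h\big(T(1-\tau),T|\rho|\big),
\end{equation*}
the map $T\mapsto f^T\in Y$ is continuous and $\|f^T\|_Y\le\varepsilon\delta$. Let $T$ and $\phi$ be given by Lemma \ref{lem:fixedpoint}. Then $\psi=\psi_*+f^T+A\phi$ solves \eqref{eq:psi}, so the corresponding $u$ solves \eqref{eq:duhamel}. The bound $|A\phi|\le\delta\tau^{-\gamma}$ is \eqref{eq:pointwise}.

It remains to integrate. By \eqref{eq:pointwise} and the definition of $Z$, the norms over the ball $|x|\le T-t$ satisfy
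\begin{align*}
(T-t)^{-\frac34}\,\|(u-u^{(T)})(t)\|_{L^4_x}&\lesssim\delta\,(T-t)^{-\frac13}+\delta\,(T-t)^{-\gamma},\\
\|(u-u^{(T)})(t)\|_{L^{10}_x}&\lesssim\|f^\omega(t)\|_{L^{10}_x(B)}+\delta\,(T-t)^{\frac3{10}-\gamma}.
\end{align*}
Because $\gamma<\frac12$ and $Z\le\delta$, the right-hand sides are $O(\delta)$ in $L^2_t(0,T)$ and $L^5_t(0,T)$, respectively. This proves \eqref{eq:main}. It also shows that $u\in L^5_tL^{10}_x(\CT\cap\{t\le T'\})$ for every $T'<T$, so $u$ is a solution of \eqref{rnlw}.
\end{proof}

\end{document}
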